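\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts}
\newcommand{\cx}{{\mathbb C}}
\newcommand{\integers}{{\mathbb Z}}
\newcommand{\chat}{\widehat{\cx}}
\newcommand{\del}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\mat}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}
\newcommand{\qed}[1]{\nopagebreak\hspace*{\fill}{\tiny\fbox{\ref{#1}}}\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{An elementary proof that the space of Kleinian punctured torus groups
is not locally connected}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
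\noindent
We prove Bromberg's theorem that the space of Kleinian punctured torus groups
is not locally connected, using ping-pong, $2\times 2$ matrices and the fact
that limits of discrete, faithful representations are discrete and faithful.
\end{abstract}

\section{Introduction}

Bromberg \cite{Br} discovered that the deformation space of Kleinian punctured
torus groups fails to be locally connected at certain geometrically finite
groups with one accidental cusp. The purpose of this paper is to give a short,
elementary proof of his theorem. The proof produces explicit points of failure.
One of them is the group generated by
$$\xi\mapsto 1+\tfrac{11}{2}i+\frac1\xi \qquad\mbox{and}\qquad \xi\mapsto \xi+2 .$$
The only theorem about Kleinian groups needed for the argument is the classical
one of Chuckrow and J{\o}rgensen on algebraic limits.

Three lines of earlier work are closely related to ours.
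\begin{itemize}
\item Wrapping: Anderson and Canary \cite{AC} used hyperbolic Dehn filling to
build sequences whose algebraic limit wraps around a rank two cusp of the
geometric limit. McMullen \cite{Mc} used such sequences to show that
quasifuchsian space self-bumps, and Ito \cite{Ito1} determined all of the
self-bumping points for the punctured torus.

\item Local models: Bromberg's proof identifies a whole neighborhood in the
deformation space with a space built from groups with a rank two cusp. It rests
on the drilling and filling theorems from cone-manifold theory and on Minsky's
classification of punctured torus groups \cite{Mi}. Building on this work, Magid
\cite{Ma1,Ma2} treated other manifolds, including closed surface groups. In
\cite{Ma2} he separates the pieces of a neighborhood by the complex length of a
short curve, and we borrow this idea.

\item Traces: Ito \cite{Ito2} compared Bromberg's model with trace coordinates,
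and used it to find the limits of the slices on which one trace is fixed.
\end{itemize}

Here is an outline of the proof. Let $\sigma_z$ be the representation sending
the generators $a$ and $b$ to $\xi\mapsto z+1/\xi$ and $\xi\mapsto\xi+2$. We
ask for which $w$ it can be approximated by discrete, faithful representations
in which $b$ has trace $2\cos(2\pi/(w+2n))$, with $n\to\infty$. Ping-pong shows
that this can be done if $\Im w>2$ and $z$ is at distance more than $2$ from the
lattice $2\integers+w\integers$. On the other hand, it cannot be done if one of
the representations $\sigma_{z-kw}$, $k\in\integers$, has an elliptic in its
image. For suitable $z$ there is a rectangle in the $w$-plane that contains a
point of the first kind and is bounded by points of the second kind. Its
translates by $2n$ cut the approximating groups off from $\sigma_z$.

The parameter $w$, the representations $\sigma_{z-kw}$ and the idea of a
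translated rectangle all come from \cite[Proposition 4.7 and Lemma 4.14]{Br}.
What we add is a direct construction of the approximating groups, in place of
Dehn filling, and a rectangle for which these two crude tests suffice. We never
have to decide which of the remaining representations are discrete. Accordingly,
Bromberg's local model is neither used nor recovered.

\section{Preliminaries}

\subsection{Kleinian groups}

Let $S$ be a compact surface of genus one with connected boundary. Put
$N=S\times[-1,1]$ and $\cP=\del S\times[-1,1]$. Then $\pi_1(N)$ is free on two
generators $a$ and $b$, and $\del S$ represents $[a,b]=a^{-1}b^{-1}ab$. Let
$\cD\subset(PSL_2\cx)^2$ be the set of discrete, faithful representations of
$\pi_1(N)$ that send $[a,b]$ to a parabolic. The space of Kleinian punctured
torus groups, $AH(N,\cP)$, is the quotient of $\cD$ by conjugation. As for any
quotient by a group action, the projection $\cD\to AH(N,\cP)$ is open. We use
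the same symbol for a representation and its conjugacy class.

\begin{theorem}[Chuckrow \cite{Ch}, J{\o}rgensen \cite{Jo}]
\label{closed}
If a sequence of discrete, faithful representations of the free group
$\langle a,b\rangle$ in $PSL_2\cx$ converges, then the limit is discrete and
faithful.
\end{theorem}

\subsection{The Maskit slice}
\label{maskit}

For $z\in\cx$ define $\sigma_z$ by
$$\sigma_z(a)=\mat1z01 J,\qquad \sigma_z(b)=\mat1201,
\qquad\mbox{where } J=\mat0ii0 .$$
The commutator
$\sigma_z([a,b])=\left(\begin{smallmatrix}1&2\\-2&-3\end{smallmatrix}\right)$
is parabolic. Let $\cM$ be the set of $z$ for which $\sigma_z\in\cD$. The
automorphism $(a,b)\mapsto(ba,b)$ fixes $[a,b]$ and carries $\sigma_z$ to
$\sigma_{z+2}$, so $\cM+2=\cM$.

It is classical that for $\Im z>2$ the representation $\sigma_z$ is discrete,
faithful and geometrically finite, and that its only parabolics are the images
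of conjugates of powers of $b$ and $[a,b]$ (see \cite[Section 6]{Kra} and
\cite{KS}). In the notation of \cite{Br}, these representations belong to
$MP_0(N,\cP')$, where $\cP'$ consists of $\cP$ and an annulus in
$S\times\{1\}$ with core curve $b$. We quote this only to identify the points
that we find. It plays no part in showing that local connectivity fails at them.

The segments excluded by the next lemma are familiar: the vertical ones extend
pleating rays past the cusps $2i$ and $1+i\sqrt3$ (see \cite{KS,Pa}).

\begin{lemma}
\label{elliptic}
Let $z\in\cM$. Then $z$ is not real. If $\Re z$ is an even integer then
$|\Im z|\geq2$, and if $\Re z$ is an odd integer then $|\Im z|\geq\sqrt3$.
\end{lemma}

{\bf Proof.} We may assume that $0\leq\Re z<2$. Up to sign,
$$\tr\sigma_z(a)=iz \qquad\mbox{and}\qquad \tr\sigma_z(ab^{-1}a)=1+(z-1)^2 .$$
A discrete free group has no elliptics, so neither number lies in $(-2,2)$. The
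first trace rules out $z=it$ for $-2<t<2$. The second rules out $z\in(0,2)$, and
also $z=1+it$ for $-\sqrt3<t<\sqrt3$. \qed{elliptic}

\subsection{Ping-pong}

We include a proof of the form of Klein's combination theorem that we need. The
disks are allowed to be tangent.

\begin{lemma}
\label{pingpong}
Let $A,B\in PSL_2\cx$, and let $D_1,D_2\subset\chat$ be open round disks with
$A(\chat-\overline{D}_1)=D_2$. If the disks $B^mD_j$, for $m\in\integers$ and
$j=1,2$, are pairwise disjoint, then the representation $(a,b)\mapsto(A,B)$ is
discrete and faithful.
\end{lemma}

{\bf Proof.} Put $X_m=B^m(D_1\cup D_2)$ and $Y=\chat-\overline{X}_0$. For
$m\neq0$ we have $B^mX_0\subset Y$ and $A^mY\subset X_0$. Hence $hY\subset X_0$
for every reduced word $h$ that begins and ends with a non-zero power of $A$.

A non-trivial reduced word $g$ has the form $B^p$ with $p\neq0$, or the form
$B^phB^{-q}$ with $h$ as above. In the first case $gX_0=X_p$ misses $X_0$. In
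the second case choose $m\in\{0,1,2\}$ different from $p$ and $q$. Then
$gX_m\subset B^phY\subset X_p$, which misses $X_m$. So every non-trivial word
moves one of the three open sets $X_0,X_1,X_2$ off itself. No M\"obius
transformation sufficiently close to the identity does this. \qed{pingpong}

\section{The lattice parameter}

For $w\neq0$ set
$$F(w)=4\cos^2(2\pi/w).$$
We study sequences in $\cD$ that converge to $\sigma_z$ and along which the
squared trace of $b$ is $F(w+2n)$. Say that the pair $(z,w)$ is {\em separated}
if
$$\Im w>2\qquad\mbox{and}\qquad
|z-\lambda|>2\ \mbox{ for all }\lambda\in2\integers+w\integers .$$

\subsection{From lattices to $AH(N,\cP)$}

When $(z,w)$ is separated, the open unit disks centered at the points of
$2\integers+w\integers$ and $z+2\integers+w\integers$ are disjoint. We will
deform the group of translations into a one-parameter group of period $w+2n$,
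and check that the disks remain disjoint. The matrices below are a form of the
complex Fenchel--Nielsen coordinates studied by Parker and Parkkonen \cite{PP}.

\begin{prop}
\label{sufficient}
If $(z,w)$ is separated, then for all large integers $n$ there are
$\rho_n\in\cD$ with $\tr^2\rho_n(b)=F(w+2n)$ and $\rho_n\to\sigma_z$. In
particular $z\in\cM$.
\end{prop}

{\bf Proof.} Let $\theta=\pi/(w+2n)$ and $\kappa=\tan\theta$, with $n$ large
enough that $0<|\kappa|<1$. For $t\in\cx$ put
$$T(t)=\mat{\cos\theta t}{\kappa^{-1}\sin\theta t}{-\kappa\sin\theta t}{\cos\theta t},$$
so that $T(s+t)=T(s)T(t)$. Define
$$\rho_n(a)=A=T(z)J,\qquad \rho_n(b)=B=T(2)=\mat{c}{c+1}{c-1}{c},
\qquad c=\cos2\theta .$$
Then $\tr^2B=F(w+2n)$. As $n\to\infty$ we have $\theta\to0$ and
$\kappa/\theta\to1$, so $T(t)$ tends to translation by $t$ and
$\rho_n\to\sigma_z$. Since $T(z)$ commutes with $B$,
$$\rho_n([a,b])=J^{-1}B^{-1}JB=\mat{2c-1}{2c}{-2c}{-2c-1},$$
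which is parabolic for large $n$.

Let $D$ be the open unit disk. As $J(\xi)=1/\xi$, the map $A$ takes
$\chat-\overline D$ onto $T(z)D$. By Lemma \ref{pingpong}, with $D_1=D$ and
$D_2=T(z)D$, we will have $\rho_n\in\cD$ once we know that
\begin{equation}
\label{disjoint}
T(t)D\cap D=\emptyset
\end{equation}
for $t=2,4,6,\dots$ and for all $t\in z+2\integers$.

First take $t=2$. We have $T(\pm1)(\xi)=(\xi\pm1)/(1\mp\kappa^2\xi)$. Thus
$T(1)D$ is a bounded round disk that does not contain $0$, and $T(-1)D$ is its
image under $\xi\mapsto-\xi$. A convex set that misses $0$ is disjoint from its
negative. So $T(1)D\cap T(-1)D=\emptyset$, and applying $T(1)$ gives
\eqref{disjoint}.

All of the other values of $t$ are at distance at least
$$d=\min\{4,\ \Im w,\ \dist(z,2\integers+w\integers)\}>2$$
from $(w+2n)\integers$. Every $\xi\in D$ can be written as $T(s)(0)$, where
$s=\theta^{-1}\arctan(\kappa\xi)$. The power series of the arctangent gives
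$$|s|\leq\frac{|\kappa|}{|\theta|\,(1-|\kappa|^2)} .$$
This bound tends to $1$, so we may take $n$ large enough that it is less than
$d/2$. If \eqref{disjoint} fails for some $t$, there are then $s,s'$ of modulus
less than $d/2$ such that $T(t+s-s')$ fixes $0$. This means that
$\sin(\theta(t+s-s'))=0$, that is, $t+s-s'\in(w+2n)\integers$. Hence $t$ is at
distance less than $d$ from $(w+2n)\integers$, and is not one of our values.

Thus $\rho_n\in\cD$ for large $n$, and $z\in\cM$ by Theorem \ref{closed}.
\qed{sufficient}

\subsection{From $AH(N,\cP)$ to lattices}

The next statement is essentially known; see the introduction of \cite{Ito2}.
It combines J{\o}rgensen's example of cyclic groups converging to a rank two
parabolic group \cite[Section 5]{JM} with the change of marking used by
Kerckhoff and Thurston \cite{KT}.

\begin{prop}
\label{necessary}
Suppose that $\eta_j\in\cD$ converge to $\sigma_z$ and that
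$\tr^2\eta_j(b)=F(w_j+2n_j)$, where $w_j\to w\in\cx$ and the integers $n_j$
tend to $\infty$. Then $z-kw\in\cM$ for every $k\in\integers$.
\end{prop}

{\bf Proof.} Let $\phi_j=2\pi/(w_j+2n_j)$, so that $\phi_j\to0$ and
$n_j\phi_j=\pi-w_j\phi_j/2$. Lift $\eta_j(b)$ to matrices $B_j\in SL_2\cx$
converging to $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$. For
large $j$ the trace of $B_j$ is $2\cos\phi_j$, and $B_j$ has the distinct
eigenvalues $e^{\pm i\phi_j}$. Evaluating on the two eigenvectors shows that
$$B_j^{n_j}=\cos(n_j\phi_j)\,I+
\frac{\sin(n_j\phi_j)}{\sin\phi_j}\,\bigl(B_j-\cos(\phi_j)\,I\bigr).$$
Here $\cos(n_j\phi_j)\to-1$, and the fraction equals
$\sin(w_j\phi_j/2)/\sin\phi_j$, which tends to $w/2$. Therefore
$$B_j^{n_j}\longrightarrow-\mat1{-w}01 .$$
It follows that the representations
$(a,b)\mapsto(\eta_j(b^{kn_j}a),\eta_j(b))$ converge to $\sigma_{z-kw}$. They
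differ from the $\eta_j$ by automorphisms of $\pi_1(N)$, so they are discrete
and faithful. By Theorem \ref{closed}, so is their limit. \qed{necessary}

\section{The rectangle}

The two propositions combine to give a test for the failure of local
connectivity.

\begin{lemma}
\label{criterion}
Let $z\in\cx$, and let $R$ be a closed rectangle in the half plane $\Im w>0$
such that:
\begin{enumerate}
\item the pair $(z,w_0)$ is separated for some $w_0\in R$;
\item for each $w\in\del R$ there is an integer $k$ with $z-kw\notin\cM$.
\end{enumerate}
Then $\sigma_z\in AH(N,\cP)$, and $AH(N,\cP)$ is not locally connected at
$\sigma_z$.
\end{lemma}

{\bf Proof.} Proposition \ref{sufficient}, applied to $(z,w_0)$, shows that
$\sigma_z\in\cD$ and provides a sequence $\rho_n\to\sigma_z$. Consider the
continuous function $\chi(\rho)=\tr^2\rho(b)$ on $AH(N,\cP)$ and the compact
sets $K_n=F(R+2n)$. We have $\chi(\rho_n)\in K_n$. We also have
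$\chi(\sigma_z)=4\notin K_n$, because $F$ takes the value $4$ only at real
points. Since $F$ is holomorphic and non-constant it is an open map, so
$\del K_n\subset F(\del R+2n)$.

Suppose that $AH(N,\cP)$ is locally connected at $\sigma_z$, and fix a metric
on $\cD$. For each $j\geq1$, the projection of the ball of radius $1/j$ about
$\sigma_z$ contains a connected neighborhood $V_j$ of $\sigma_z$ in
$AH(N,\cP)$. Choose $n_j\geq j$ with $\rho_{n_j}\in V_j$. The connected set
$\chi(V_j)$ meets both $K_{n_j}$ and its complement, so it meets $\del K_{n_j}$.
We obtain $\eta_j\in\cD$ within $1/j$ of $\sigma_z$, and $w_j\in\del R$, with
$$\tr^2\eta_j(b)=F(w_j+2n_j).$$
Along a subsequence $w_j\to w\in\del R$. By Proposition \ref{necessary},
$z-kw\in\cM$ for all $k$. This contradicts (2). \qed{criterion}

It remains to write down a rectangle. The result is an explicit form of
Bromberg's theorem \cite[Theorem 4.15]{Br}.

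\begin{theorem}
\label{main}
Let $z=1+iy$ with $3\sqrt3<y<4+\sqrt3$; for instance, let $y=11/2$. Then
$AH(N,\cP)$ is not locally connected at the point $\sigma_z\in MP_0(N,\cP')$.
\end{theorem}

{\bf Proof.} As $y>2$, we have $\sigma_z\in MP_0(N,\cP')$ by Section
\ref{maskit}. We apply Lemma \ref{criterion} to
$$R=\{w\ :\ |\Re w|\leq1,\ \ y/2\leq\Im w\leq y\},\qquad w_0=2iy/3\in R .$$
The pair $(z,w_0)$ is separated, since $\Im w_0>2$ and, for all integers $m$ and
$k$,
$$|z-2m-kw_0|^2=(1-2m)^2+(3-2k)^2\,y^2/9\ \geq\ 1+y^2/9\ >\ 4 .$$

Now suppose that $w\in\del R$, and that $u=z-w$ and $v=z-2w$ both lie in $\cM$.
On the top side of $R$ the number $u$ is real, and on the bottom side $v$ is
real. So by Lemma \ref{elliptic}, $w$ is on a vertical side. Then $\Re u$ is an
even integer, $\Re v$ is an odd integer and $\Im u\geq0\geq\Im v$. The same
lemma gives
$$y=2\Im u-\Im v\geq4+\sqrt3,$$
a contradiction. \qed{main}

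\section{Other points of the Maskit slice}

The proof of the main theorem is now complete. Bromberg's argument yields an
open set of parameters $z$ at which local connectivity fails, and we finish by
noting that Lemma \ref{criterion} yields an entire half plane.

\begin{theorem}
\label{halfplane}
There is a constant $C$ such that $AH(N,\cP)$ is not locally connected at
$\sigma_z$ whenever $\Im z>C$.
\end{theorem}

{\bf Proof.} The set $\cM$ is closed by Theorem \ref{closed}. By Lemma
\ref{elliptic} it misses the compact set
$E=\{m-it : m\in\{0,-2\},\ 0\leq t\leq1.9\}$, so $\delta=\dist(E,\cM)>0$. If
$y=\Im z$ is large enough, there is an integer $k>\max\{3,2/\delta\}$ with
$1.8\leq y/(2k+1)\leq1.9$. The automorphism $(a,b)\mapsto(ba,b)$ acts on
$AH(N,\cP)$ as a homeomorphism, so we may assume that $2k\leq\Re z\leq2k+2$. Put
$\zeta=z/(2k+1)$, $w_0=2\zeta$ and
$$R=\{w\ :\ 0\leq\Re(z-kw)\leq2,\ \ y/(k+1)\leq\Im w\leq y/k\}.$$

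Since $z-kw_0=\zeta$ and $|\Re\zeta-1|\leq1/9$, the point $w_0$ lies in $R$.
The points of $z+2\integers+w_0\integers$ have the form $l\zeta+2m$ with $l$
odd. Their squared modulus is at least $(8/9)^2+1.8^2>4$ if $|l|=1$, and at
least $5.4^2$ otherwise. As $\Im w_0>2$, the pair $(z,w_0)$ is separated.

Suppose that $w\in\del R$, and that $u=z-kw$ and $v=z-(k+1)w$ both lie in
$\cM$. We have $\Im u\geq0\geq\Im v$, and neither number is real. So $w$ is on
a vertical side, where $\Re u\in\{0,2\}$ and hence $\Im u\geq2$. From
$kv=(k+1)u-z$ we get
$$0\leq-\Im v\leq\frac{1.9(2k+1)-2(k+1)}{k}<1.9$$
and
$$|\Re v-(\Re u-2)|=\frac{|\Re u-(\Re z-2k)|}{k}\leq\frac2k<\delta .$$
Thus $\dist(v,E)<\delta$, which contradicts $v\in\cM$. Both conditions of Lemma
\ref{criterion} therefore hold. \qed{halfplane}

\end{document}
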